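# A Steinberg theorem and the full Heisenberg relations for rational Cherednik algebras of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov and Losev constructed an action of the positive half of the Heisenberg algebra on modules over type A rational Cherednik algebras. They proved that it sends simple modules to semisimple ones, for $p$-character zero and large primes $p\equiv1\pmod{N!}$. We prove this for all simple modules, in characteristic zero and in every sufficiently large characteristic. It follows from a Steinberg-type classification of simple modules. We also construct a symmetric group action that they predicted, and prove the commutation relations with the adjoint functors, which gives the whole Heisenberg algebra.

## 1. Introduction

Fix coprime integers $a\ge1$ and $b\ge2$. Let $A_n$ be the spherical rational Cherednik algebra of the permutation representation of $S_n$, with parameter $\lambda=a/b$ and the conventions of [BL]. Let $D$ be the Weyl algebra on $z,\partial_z$, and put $\mathcal D_d=D^{\otimes d}\rtimes S_d$.

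### 1.1. Known results

Bezrukavnikov and Losev [BL] construct an $A_{n+b}$–$(A_n\otimes D)$-bimodule $B_n$ and prove that tensoring with it is exact. Iterating gives the $A_{n+db}$–$(A_n\otimes D^{\otimes d})$-bimodule
$$B_{n,d}=B_{n+(d-1)b}\otimes_{A_{n+(d-1)b}}\cdots\otimes_{A_{n+b}}B_n .$$
After inserting one particular $D$-module in all $d$ slots, they obtain a functor with an $S_d$-action and isotypic components $\mathfrak H^\tau$. The functors $\mathfrak H^\tau$ are known to send simple modules to semisimple ones in two cases.

* **Category $\mathcal O$ over $\mathbb C$**, with the $D$-module $\mathbb C[z]$. Here they are the functors of Shan and Vasserot [SV], by [BL, Theorem 1.2].
* **Graded modules with $p$-character zero over $\overline{\mathbb F}_p$**, with the $D$-module $\overline{\mathbb F}_p[z]/(z^p)$. Here $p$ must be large and $p\equiv1\pmod{N_0!}$, where $N_0$ bounds the ranks [BL, Theorems 1.3 and 7.7].

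To my knowledge these are the best previous results. An $S_d$-action on $B_{n,d}$ itself is predicted but not constructed in [BL, Remark 6.7], and only the positive half of the Heisenberg algebra is treated there. The later paper [BLM] constructs an $S_d$-action on related coherent sheaves on commuting stacks.

### 1.2. New results

Over $\mathbb C$, the two-sided ideals of $A_m$ form a chain [Lo]:
$$0=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_{\lfloor m/b\rfloor+1}=A_m.$$
We use the same letters for their reductions modulo large primes. For any algebra $\Lambda$, the **depth** of a simple $A_m\otimes\Lambda$-module $L$ is the integer $d$ with $J_dL=0\ne J_{d+1}L$.

Fix $N_0$. There is a number $p_0=p_0(a,b,N_0)$ such that the following theorems hold over **every field $\Bbbk$ of characteristic $0$ or $p>p_0$**, whenever all the algebras $A_m$ involved have $m\le N_0$. Write $N=n+db$.

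**Theorem A.**

1. $B_{n,d}$ is naturally an $A_N$–$(A_n\otimes\mathcal D_d)$-bimodule, and it is a finitely generated projective generator on the right. The isomorphisms $B_{n+d'b,d}\otimes_{A_{n+d'b}}B_{n,d'}\cong B_{n,d+d'}$ are $S_d\times S_{d'}$-equivariant.
2. The action map $\varphi:A_N\to\mathcal E:=\operatorname{End}_{A_n\otimes\mathcal D_d}(B_{n,d})$ has kernel $J_d$. It maps $J_{d+1}$ onto the ideal $\mathcal I:=\operatorname{Hom}_{A_n\otimes\mathcal D_d}(B_{n,d},B_{n,d}J_1)$ of $\mathcal E$.

Thus $\mathfrak H_d:=B_{n,d}\otimes_{A_n\otimes\mathcal D_d}-$ is exact and faithful. For $n<b$, part 2 shows that $A_N/J_d$ is Morita equivalent to $A_n\otimes\mathcal D_d$.

**Theorem B (main theorem).**

1. For every $\Bbbk$-algebra $\Lambda$, the functor $\mathfrak H_d$ induces a bijection on isomorphism classes
$$\{\text{simple }A_n\otimes\mathcal D_d\otimes\Lambda\text{-modules of depth }0\}\longrightarrow\{\text{simple }A_N\otimes\Lambda\text{-modules of depth }d\}.$$
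2. The functor $\mathfrak H_d$ sends **every** simple $A_n\otimes\mathcal D_d$-module $L$ to a semisimple module of finite length. Explicitly, write $L=\mathfrak H_{d'}(L_0)$ with $L_0$ simple of depth $0$, and decompose $\operatorname{Ind}_{S_{d'}\times S_d}^{S_{d'+d}}L_0=\bigoplus_iL_i$ into simple modules. Then $\mathfrak H_d(L)\cong\bigoplus_i\mathfrak H_{d'+d}(L_i)$, and each summand is simple.

In characteristic zero this includes non-holonomic modules. In characteristic $p$ it becomes combinatorial.

Suppose $\Bbbk$ is algebraically closed of characteristic $p>p_0$. For $c\in\Bbbk^2$, let $T_c$ be the simple $D$-module on which $(z^p,\partial_z^p)$ acts by $c$. For a function $\boldsymbol\tau$ from $\Bbbk^2$ to partitions, of finite total size $d$, put
$$T_{\boldsymbol\tau}=\operatorname{Ind}_{\prod_cS_{|\boldsymbol\tau(c)|}}^{S_d}\ \boxtimes_c\big(T_c^{\otimes|\boldsymbol\tau(c)|}\otimes\boldsymbol\tau(c)\big),\qquad \mathfrak H^{\boldsymbol\tau}L=\mathfrak H_d(L\boxtimes T_{\boldsymbol\tau}).$$
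The functor $\mathfrak H^\tau$ of [BL] is the case where $\boldsymbol\tau$ is supported at $c=0$. Let $L(\eta)$ denote the simple graded quotient of the spherical Verma module $\Delta(\eta)$. Call $\eta$ *restricted* if $\eta_i-\eta_{i+1}<b$ for all $i$.

**Corollary.** Every simple $A_N$-module is $\mathfrak H^{\boldsymbol\tau}L$ for a unique $\boldsymbol\tau$ and a unique simple module $L$ of depth $0$. All these modules are simple, and
$$\mathfrak H^{\boldsymbol\sigma}\mathfrak H^{\boldsymbol\tau}L\cong\bigoplus_{\boldsymbol\nu}(\mathfrak H^{\boldsymbol\nu}L)^{\oplus\prod_c\mathrm{LR}^{\boldsymbol\nu(c)}_{\boldsymbol\sigma(c),\boldsymbol\tau(c)}},$$
where LR denotes Littlewood–Richardson coefficients. For restricted $\eta$, the module $L(\eta)$ has depth $0$ and $\mathfrak H^\tau L(\eta)\cong L(\eta+b\tau)$.

This removes from [BL, Theorem 1.3] both the congruence on $p$ and the restriction on the $p$-character.

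For the negative half, let $B^\vee_{n,d}$ be the dual of $B_{n,d}$ over $A_n\otimes D^{\otimes d}$. Then $B_{n,d}^\vee\otimes^L_{A_N}-$ is left adjoint to $\mathfrak H_d$ on derived categories. For a left $D$-module $T$ and a right $D$-module $T'$, put
$$\mathsf P^{(d)}M=\mathfrak H_d(M\boxtimes T^{\otimes d}),\qquad \mathsf Q^{(d)}M=T'^{\otimes d}\otimes^L_{\mathcal D_d}\big(B^\vee_{n,d}\otimes^L_{A_N}M\big).$$
The second functor is zero if $N<db$. Let $W=\bigoplus_{i=0}^{b-1}\Bbbk[2i]$, the homology of $\mathbb P^{b-1}$.

**Theorem C.** Up to isomorphism, the $\mathsf P^{(d)}$ commute with each other, the $\mathsf Q^{(e)}$ commute with each other, and
$$\mathsf Q^{(e)}\mathsf P^{(d)}\cong\bigoplus_{j=0}^{\min(d,e)}\operatorname{Sym}^j\!\big((T'\otimes^L_DT)\otimes W\big)\otimes\mathsf P^{(d-j)}\mathsf Q^{(e-j)} .$$
Symmetric powers are taken in the graded sense.

For $T=\Bbbk[z]$ and $T'=D/zD$ we have $T'\otimes^L_DT=\Bbbk$. Theorem C then lifts the defining relations of the Heisenberg algebra of level $b$ to isomorphisms of functors.

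As in [BL], the bound $p_0$ is not effective. We do not classify the modules of depth $0$.

### 1.3. Related ideas

Detecting Harish-Chandra bimodules by one completion comes from [Lo] and [BL]. Earlier structural results concern simple modules in category $\mathcal O$ [Wi], simple Harish-Chandra bimodules [Si], and the simple quotient of $A_N$ when $b\mid N$ [EGL]. Theorem A resembles the Morita contexts for quasi-invariants in [BC] and the generalized Springer theory of [Gu]. The form of Theorem C follows [CL], and it has analogues for polynomial functors [HY] and Hilbert schemes [Kr]. Splitting a complex by powers of a degree-two class is the familiar Leray–Hirsch argument.

Sections 2–5 are over $\mathbb C$.

## 2. Results used

Regard $X_m=\mathbb A^m/S_m$ as the space of effective divisors of degree $m$ on $\mathbb A^1$. The Dunkl embedding gives $\mathbb C[X_m]\subset A_m\subset D(\mathbb A^m_{\rm reg})^{S_m}$. The algebra $A_m$ is a Noetherian domain. It is Morita equivalent to the full Cherednik algebra [BL, Proposition 2.1], so it has finite global dimension.

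**(I1) Ideals** [Lo, Theorem 5.8.1]. The ideals of $A_m$ are the $J_d$. For $d\le m/b$, the associated variety of $A_m/J_d$ is the image of the $S_b^d$-fixed locus in $T^*\mathbb A^m/S_m$.

It follows that $J_d^2=J_d$. Taking degree zero for the order filtration, we also see that the zero set of $J_d\cap\mathbb C[X_m]$ is
$$Z_d=\{\mathbf x+b[z_1]+\dots+b[z_d]:\mathbf x\in X_{m-db},\ z_i\in\mathbb A^1\}.$$
This set is irreducible for $d\le m/b$ and empty otherwise.

**(I2) Factorization** ([BE]; see [BL, §2.3]). Let $m=m_1+\dots+m_k$, and let $\rho$ be the product of the pairwise resultants on $\prod X_{m_i}$. The open set $U=\{\rho\ne0\}$ is étale over $X_m$, and inside $D(\mathbb A^m_{\rm reg})$ we have
$$\mathbb C[U]\otimes_{\mathbb C[X_m]}A_m=(A_{m_1}\otimes\dots\otimes A_{m_k})[\rho^{-1}].$$
This also holds with $\lambda$ a variable.

**(I3) The finite-dimensional module** [BEG]. Write $A_b=A'\otimes D$, where $z$ is the centre of mass. The algebra $A'$ has a unique finite-dimensional simple module $V$. Homogeneous functions of positive degree act nilpotently on $V$.

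For the corresponding full Cherednik algebra, let $\Delta_i,\nabla_i,L_i$ be the standard, costandard and simple modules labelled by the $i$th exterior power of the reflection representation, $0\le i<b$. Put $L_b=0$. Then $V$ corresponds to $L_0$, and there are exact sequences
$$0\to L_{i+1}\to\Delta_i\to L_i\to0,\qquad 0\to L_i\to\nabla_i\to L_{i+1}\to0. \tag{1}$$

**(I4) Finiteness** [BL, Lemma 5.4, Propositions 5.5 and 5.7]. The bimodules $B_n$ and $B_n^\vee$ are Harish-Chandra, hence finitely generated on each side. The bimodule $B_n$ is projective on the right. These finiteness and projectivity properties pass to $B_{n,d}$.

## 3. The symmetric group action and a local model

For a finite set $F$, put $N=n+|F|b$ and
$$C_{n,F}=A_n\otimes D^{\otimes F},\qquad Y_{n,F}=X_n\times\mathbb A^F,\qquad q=q_{n,F}=\prod_{i,f}(z_f-x_i)\prod_{f\ne f'}(z_f-z_{f'}).$$
Let $\pi:Y_{n,F}\to X_N$ be the finite map $(\mathbf x,z)\mapsto\mathbf x+b\sum_f[z_f]$. We write $d$ for the set $\{1,\dots,d\}$ in subscripts.

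**Lemma 3.1.** Let $M$ be a $\Lambda$–$C_{n,F}$-bimodule that is finitely generated on the left, and let $i\le\lfloor n/b\rfloor$. Suppose every element of $M$ is killed on the right by a function on $Y_{n,F}$ that is not identically zero on $Z_i\times\mathbb A^F$. Then $MJ_{i+1}=0$. In particular, $M=0$ if $i=\lfloor n/b\rfloor$. The same holds with the sides exchanged.

*Proof.* By irreducibility, one such function $g$ kills a finite set of left generators. Hence $Mg=0$. Since $D^{\otimes F}$ is central simple, the right annihilator of $M$ is $J_l\otimes D^{\otimes F}$ for some $l$. By (I1), $g$ vanishes on $Z_l\times\mathbb A^F$. So $l>i$. ∎

The function $q$ is not identically zero on $Z_{\lfloor n/b\rfloor}\times\mathbb A^F$, so the lemma applies to its powers.

### 3.1. The localized bimodule

Define
$$\mathbb B_{n,F}=V^{\otimes F}\otimes C_{n,F}[q^{-1}].$$
The algebra $A_n\otimes A_b^{\otimes F}=A'^{\otimes F}\otimes C_{n,F}$ acts on the left. A function on $X_n\times X_b^F$ acts as its restriction to $Y_{n,F}$ plus a commuting nilpotent operator. In particular $\rho$ acts invertibly. By (I2), $\mathbb B_{n,F}$ is therefore an $A_N$–$C_{n,F}$-bimodule.

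Elements of $A_N$ are symmetric differential operators, so this construction is functorial in bijections of $F$.

Let $F,F'$ be disjoint and $m=n+|F'|b$. There is a product
$$\mu:\mathbb B_{m,F}\otimes_{A_m}\mathbb B_{n,F'}\to\mathbb B_{n,F\sqcup F'},\qquad (v\otimes c)\otimes u\mapsto v\otimes cu.$$
Here $u$ is regarded as an element of $V^{\otimes F'}\otimes C_{n,F\sqcup F'}[q^{-1}]$. This is a left $C_{m,F}$-module on which $q_{m,F}$ acts invertibly. All the embeddings in (I2) are inclusions of algebras of differential operators. Hence $\mu$ is a bimodule map, is associative, and is natural in bijections.

**Lemma 3.2.** There is a bimodule isomorphism $B_n[q^{-1}]\cong\mathbb B_{n,1}$, where localization is on the right.

*Proof.* This is the computation in the proof of [BL, Proposition 5.10], carried out for the composition $(n,b)$.

By definition $B_n=(\operatorname{Ind}\mathcal N)^{GL_{n+b}}$, where $\mathcal N=Q_n\boxtimes D\boxtimes M'_\lambda$. Here $Q_n$ is the Hamiltonian reduction bimodule, with $Q_n^{GL_n}=A_n$, and $M'_\lambda$ is the cuspidal $D$-module on $\mathfrak{sl}_b$. The algebra $C_{n,1}$ acts through endomorphisms of $\mathcal N$.

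The module $M'_\lambda$ is supported on the nilpotent cone. So left multiplication by the resultant $\rho$ of the two blocks and right multiplication by $\pm q^b$ differ by a commuting locally nilpotent operator. Thus $\mathcal N[q^{-1}]=\mathcal N[\rho^{-1}]$. Induction and invariants commute with direct limits, so $B_n[q^{-1}]$ can be computed on the locus $\rho\ne0$.

By [BL, Lemma 5.8 and its proof], induction on this locus consists of tensoring with $\mathbb C[\mathbb C^b]$ and pushing forward along a base change of the affine étale map $U\to X_{n+b}$. We have $(M'_\lambda\otimes\mathbb C[\mathbb C^b])^{GL_b}=V$ by [CEE, Theorem 9.8]. Taking invariants therefore gives $V\otimes C_{n,1}[q^{-1}]$.

The resulting left action uses the Hamiltonian reduction version of (I2) [BL, Remark 5.9]. By [BL, Lemma 3.8], it differs from ours by conjugation with $\rho^\kappa$, for some $\kappa$ with $b\kappa\in\mathbb Z$. On $V\otimes C_{n,1}[q^{-1}]$ we have $\rho=\pm q^b(1+\nu)$ with $\nu$ nilpotent. So $q^{b\kappa}(1+\nu)^\kappa$ is a well-defined right-linear automorphism, and it intertwines the two left actions. ∎

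Define $B_{n,F}$ to be the sum of all sub-bimodules of $\mathbb B_{n,F}$ that are finitely generated as left $A_N$-modules. This is functorial in bijections of $F$.

**Proposition 3.3.** For $F=\{1,\dots,d\}$, the product $\mu$ identifies the bimodule $B_{n,d}$ of §1.1 with $B_{n,F}$. Moreover $B_{n,F}[q^{-1}]=\mathbb B_{n,F}$.

*Proof.* We first show by induction that $B_{n,d}[q^{-1}]\cong\mathbb B_{n,d}$. Put $m=n+db$. The inductive hypothesis gives
$$B_{n,d+1}[q^{-1}]=B_m\otimes_{C_{m,1}}\big(V^{\otimes d}\otimes C_{n,d+1}[q^{-1}]\big).$$
The element $q_{m,1}$ acts invertibly on the second factor. So Lemma 3.2 identifies the right side with $\mathbb B_{n,d+1}$, through $\mu$.

Since $B_{n,d}$ is projective over a domain, it embeds in $\mathbb B_{n,d}$. By (I4) it lies in $B_{n,F}$. Conversely, let $M\subset\mathbb B_{n,d}$ be a sub-bimodule that is finitely generated on the left. Then $(M+B_{n,d})/B_{n,d}$ is finitely generated on the left and $q$-power torsion on the right. It vanishes by Lemma 3.1. ∎

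It follows that $\mu$ restricts to associative isomorphisms
$$B_{n+|F'|b,F}\otimes_{A_{n+|F'|b}}B_{n,F'}\cong B_{n,F\sqcup F'}, \tag{2}$$
natural in bijections. This gives the $S_d$-action and the equivariance in Theorem A(1). The action used in [BL] is also induced by permuting factors on the localization [BL, Remark 6.7], so ours recovers it.

### 3.2. Completions

Put $\mathscr O=\mathbb C[X_N]$. It maps to $C_{n,F}$ by $\pi^*$. All the algebras and bimodules that we complete are *differential* over $\mathscr O$: each operator $u\mapsto gu-ug$, for $g\in\mathscr O$, is locally nilpotent.

Such a bimodule $M$ is a union of modules over infinitesimal neighbourhoods of the diagonal. Hence, for $x\in X_N$,
$$\widehat M:=\widehat{\mathscr O}_x\otimes_{\mathscr O}M\cong M\otimes_{\mathscr O}\widehat{\mathscr O}_x.$$
This flat base change takes algebras to algebras. It commutes with tensor products, Tor, and duals of finitely generated projective modules (compare [BL, §5.5]). If $\widehat M=0$, then every element of $M$ is killed on each side by a function not vanishing at $x$.

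Take $x=\mathbf p+b\sum_{j\in I}[\zeta_j]$, where $\mathbf p$ is reduced of degree $r$ and all $r+|I|$ points are distinct. For $P\subset I$, put
$$\Gamma_P=A_r\otimes D^{\otimes I}\otimes A'^{\otimes(I\setminus P)}.$$
Let $\widehat\Gamma_P$ be its completion over the point $(\mathbf p,(b[\zeta_j])_j)$ of $X_r\times X_b^I$.

Since $b\ge2$, the points of $\pi^{-1}(x)\subset Y_{n,F}$ correspond to injections $\alpha:F\to I$. The function $q$ is nonzero at each of them. So (I2) and Proposition 3.3 give
$$\widehat A_N=\widehat\Gamma_\emptyset,\qquad \widehat C_{n,F}=\prod_\alpha\widehat\Gamma_{\alpha(F)},\qquad \widehat B_{n,F}=\bigoplus_\alpha V^{\otimes\alpha(F)}\otimes\widehat\Gamma_{\alpha(F)}. \tag{3}$$
In this description, permutations of $F$ only permute the indices $\alpha$. The products (2) become the evident isomorphisms
$$(V^{\otimes P}\otimes\widehat\Gamma_P)\otimes_{\widehat\Gamma_P}(V^{\otimes P'}\otimes\widehat\Gamma_{P\sqcup P'})=V^{\otimes(P\sqcup P')}\otimes\widehat\Gamma_{P\sqcup P'}.$$

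## 4. Proof of Theorem A over $\mathbb C$

Write $B=B_{n,d}$ and $C=C_{n,d}$.

**Projective generator.** By (I4) and averaging, $B$ is projective over $C\rtimes S_d=A_n\otimes\mathcal D_d$. Since $\mathcal D_d$ is central simple, the trace ideal of $B$ is $J_l\otimes\mathcal D_d$ for some $l$. Thus $B=BJ_l$.

For $0\ne v\in V$ and large $k$, we have $v\otimes q^k\in B$. Applying a linear functional on $V^{\otimes d}$ to the corresponding element $v^{\otimes d}\otimes q^k$ gives $q^k\in C[q^{-1}]J_l$. So $J_l\otimes D^{\otimes d}$ contains a power of $q$. By (I1), $J_l=A_n$. This proves part 1.

**The kernel.** A function $g\in\mathbb C[X_N]$ acts on $\mathbb B_{n,d}$ as $\pi^*g$ plus a commuting nilpotent operator. It therefore acts nilpotently on $B$ exactly when it vanishes on $Z_d$. By (I1), $\ker\varphi=J_d$.

**The image of $J_{d+1}$.** Use (3) with $|I|=d$ and $r=n$, so that $x\in Z_d$. The group $S_d$ permutes the indices $\alpha$ simply transitively. Hence
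$$\widehat{\mathcal E}=\operatorname{End}_{\widehat C}(\widehat B)^{S_d}=\operatorname{End}(V)^{\otimes I}\otimes\widehat\Gamma_I.$$
The map $\widehat\varphi$ is the completion of
$$A'^{\otimes I}\otimes\Gamma_I\to\operatorname{End}(V)^{\otimes I}\otimes\Gamma_I,$$
which is surjective by Burnside's theorem. So $\mathcal E/\varphi(A_N)$ has zero completion at $x$.

By (I4), $\mathcal E=(B\otimes_CB^\vee)^{S_d}$ is finitely generated over $A_N$ on each side. Lemma 3.1, applied to $A_N$ with $F=\emptyset$ and $i=d$, shows that $J_{d+1}$ kills $\mathcal E/\varphi(A_N)$ on both sides.

Put $\bar J=\varphi(J_{d+1})$. Since $J_{d+1}$ is idempotent,
$$\bar J\mathcal E=\bar J(\bar J\mathcal E)\subset\bar J\varphi(A_N)=\bar J.$$
Similarly $\mathcal E\bar J\subset\bar J$. Thus $\bar J$ is a nonzero two-sided ideal of $\mathcal E$. It is minimal, because it is already a minimal nonzero ideal of $\varphi(A_N)\cong A_N/J_d$.

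By part 1, $\mathcal E$ is Morita equivalent to $A_n\otimes\mathcal D_d$. The unique minimal nonzero ideal of the latter is $J_1\otimes\mathcal D_d$, and the corresponding ideal of $\mathcal E$ is $\mathcal I$. Hence $\bar J=\mathcal I$. ∎

## 5. The commutation relations over $\mathbb C$

### 5.1. A class of degree two

Replace $\lambda$ by $\lambda+\epsilon$, where $\epsilon^2=0$. This deforms our algebras and their completions, compatibly with (I2).

A first-order deformation of an algebra $\Lambda$ gives a Hochschild class $t:\Lambda\to\Lambda[2]$. For a module $M$, the induced class $t_M\in\operatorname{Ext}^2(M,M)$ is the obstruction to deforming $M$. These classes commute with all morphisms in the derived category. One computes $t_M$ by lifting the differential of a free resolution and dividing its square by $\epsilon$. So the classes are compatible with induction along flat homomorphisms that lift to the deformations.

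**Lemma 5.1.** As an algebra, $\operatorname{Ext}^*_{A'}(V,V)=\mathbb C[t_V]/(t_V^b)$.

*Proof.* We work over the full Cherednik algebra. Let $\theta_i:L_i\to L_{i+1}[1]$ and $\psi_i:L_{i+1}\to L_i[1]$ be the classes of the sequences (1).

In the category of all modules, $\operatorname{Ext}^*(\Delta_i,\nabla_j)$ is $\mathbb C$ in degree $0$ if $i=j$, and is zero otherwise. Indeed, $\Delta_i$ is induced from $\mathbb C[y]\rtimes S_b$, where $\mathbb C[y]$ is the algebra of Dunkl operators. Over this subalgebra, $\nabla_j$ is the injective hull of its lowest weight space.

By (1), $L_i$ has a resolution by $\Delta_i,\dots,\Delta_{b-1}$ and a coresolution by $\nabla_i,\dots,\nabla_{b-1}$. Hence $\operatorname{Ext}^*(L_i,\nabla_j)=0$ for $j<i$. The second sequence in (1) now gives
$$\operatorname{Ext}^1(L_{i+1},L_i)=\mathbb C\psi_i,\qquad \psi_0\cdots\psi_{i-1}\ne0\quad(i<b).$$
The coresolution of $L_0$ shows that $\operatorname{Ext}^*(\Delta_i,L_0)$ is $\mathbb C$ in degree $i$.

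Apply $\operatorname{Ext}^*(-,L_0)$ to the first sequence in (1) and use descending induction on $i$. The maps $\operatorname{Ext}^*(\Delta_i,L_0)\to\operatorname{Ext}^*(L_{i+1},L_0)$ vanish for degree reasons. So precomposition with $\theta_i$ is injective. Also, $\operatorname{Ext}^*(L_i,L_0)$ is one-dimensional in each of the degrees $i,i+2,\dots,2b-2-i$, and is zero in the others. Therefore the elements
$$\gamma_i=\psi_0\cdots\psi_{i-1}\theta_{i-1}\cdots\theta_0\qquad(0\le i<b)$$
form a basis of $\operatorname{Ext}^*(L_0,L_0)$.

Let $i\le b-2$. The module $\Delta_i$ deforms, so $t_{L_i}$ vanishes on $\Delta_i$ and factors through $\theta_i$. Thus $t_{L_i}=c_i\psi_i\theta_i$ for a scalar $c_i$, and $t_{L_0}\gamma_i=c_i\gamma_{i+1}$.

Suppose $c_i=0$. Then $L_i$ has a flat deformation. Its lowest generalized Euler eigenspace is killed by the Dunkl operators, so the deformation is a quotient of the deformed $\Delta_i$. The kernel is a flat deformation of $L_{i+1}$. Its lowest weight space is again killed by the Dunkl operators, and lies in polynomial degree $a$.

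On singular vectors of type $\eta$, the Euler element acts by $-(\lambda+\epsilon)\operatorname{cont}(\eta)$. The contents of consecutive hooks differ by $b$. So $b(\lambda+\epsilon)-a=b\epsilon$ kills a nonzero free $\mathbb C[\epsilon]/(\epsilon^2)$-module, which is impossible. Hence every $c_i$ is nonzero. ∎

The vector space $\operatorname{Tor}_j^{A'}(V^*,V)$ is dual to $\operatorname{Ext}^j_{A'}(V,V)$. Writing $\operatorname{ev}$ for evaluation, we obtain a quasi-isomorphism
$$(\operatorname{ev}\circ t_V^i)_{0\le i<b}:\ V^*\otimes^L_{A'}V\xrightarrow{\ \sim\ }W. \tag{4}$$

### 5.2. A Mackey formula

Let $E,F$ be finite sets with $N=m+|E|b=n+|F|b$. A *gluing* $G$ is the quotient of $E\sqcup F$ by a bijection between a subset of $E$ and a subset of $F$. We then regard $E$ and $F$ as subsets of $G$. Put $l=N-|G|b$ and
$$M_G=D^{\otimes(E\cap F)}\otimes\big(B_{l,F\setminus E}\otimes_{A_l}B^\vee_{l,E\setminus F}\big),$$
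with $M_G=0$ if $l<0$. This is a $C_{m,E}$–$C_{n,F}$-bimodule.

**Theorem 5.2.** In the derived category of $S_E\times S_F$-equivariant $C_{m,E}$–$C_{n,F}$-bimodules,
$$K:=B^\vee_{m,E}\otimes^L_{A_N}B_{n,F}\ \cong\ \bigoplus_GM_G\otimes W^{\otimes(E\cap F)}.$$

*Proof.* **Step 1: the map.** For a gluing with $l\ge0$, put
$$B'=B_{l,E\setminus F}\otimes D^{\otimes F},\qquad B''=B_{l,F\setminus E}\otimes D^{\otimes E}.$$
Then $M_G=\operatorname{Hom}_{C_{l,G}}(B',B'')$, and (2) gives
$$B_{n,F}\otimes_{C_{n,F}}B'=B_{l,G}=B_{m,E}\otimes_{C_{m,E}}B''.$$
Using this identification, define $\chi_G:K\to H_0(K)\to M_G$ by
$$\chi_G(\xi\otimes u)(u')=(\xi\otimes1)(u\otimes u').$$

For $f\in F$, write $B_{n,F}=B_{n+b,F\setminus f}\otimes_{A_{n+b}}B_{n,\{f\}}$. This is also the derived tensor product, by (I4). Inserting the class $t$ of $A_{n+b}$ gives a morphism $t_f:K\to K[2]$.

Fix an order on $F$. The morphisms
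$$\chi_G\circ\prod_{f\in E\cap F}t_f^{\,i_f}\qquad(0\le i_f<b)$$
are the components of a morphism $\Theta:K\to\bigoplus_GM_G\otimes W^{\otimes(E\cap F)}$.

**Step 2: its completion.** Use (3) with $|I|=\lfloor N/b\rfloor$. The complex $\widehat K$ is a direct sum over pairs of injections $\beta:E\to I$ and $\alpha:F\to I$. Put $P=\alpha(F)$ and $P'=\beta(E)$. By the Künneth formula and flat base change, the $(\beta,\alpha)$ summand is
$$V^{\otimes(P\setminus P')}\otimes\widehat\Gamma_{P\cup P'}\otimes(V^*)^{\otimes(P'\setminus P)}\otimes\big(V^*\otimes^L_{A'}V\big)^{\otimes(P\cap P')}. \tag{5}$$

A pair $(\beta,\alpha)$ is the same thing as a gluing $G$ together with an injection $G\to I$. By (3), the corresponding summand of $\widehat M_G$ consists of the first three factors of (5). The description of (2) after (3) shows that $\widehat\chi_G$ applies evaluation to each remaining factor. The maps $\widehat\chi_{G'}$ with $G'\ne G$ vanish on this summand.

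Next let $j=\alpha(f)\in P\cap P'$. The effect of $t_f$ on homology is that of the obstruction class of $B_{n,\{f\}}\otimes D^{\otimes(F\setminus f)}$, viewed as a left $C_{n+b,F\setminus f}$-module. The $\alpha$-summand of the completion of this module is
$$V\otimes\widehat\Gamma_P=\widehat\Gamma_{P\setminus j}\otimes_{A'}V,$$
where $A'$ is the $j$th copy. By compatibility with flat induction, its obstruction class is induced from $t_V$. So $t_f$ acts on the homology of (5) as $t_V$ in the factor $V^*\otimes^L_{A'}V$ indexed by $j$.

Thus, on completed homology, $\Theta$ applies the isomorphism (4) to each factor indexed by $P\cap P'$. This map is bijective. It is also equivariant, since on both sides $S_E\times S_F$ only permutes the pairs $(\beta,\alpha)$.

**Step 3: conclusion.** All the homology bimodules involved are finitely generated on the left, by (I4). Also $x\in\pi(Z_{\lfloor n/b\rfloor}\times\mathbb A^F)$. By Lemma 3.1, any subquotient of these bimodules with zero completion is zero.

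Apply this to the kernel and cokernel of $H_*(\Theta)$, and to the image of $H_*(g\Theta g^{-1}-\Theta)$ for $g\in S_E\times S_F$. We find that $H_*(\Theta)$ is an equivariant isomorphism.

Morphisms in the equivariant derived category are the invariant morphisms in the ordinary one. So the average of $\Theta$ over $S_E\times S_F$ is an equivariant morphism. It induces the same isomorphism on homology. ∎

**Proof of Theorem C over $\mathbb C$.** The two commutativity statements follow from (2) and its dual. For $|E|=e$ and $|F|=d$,
$$\mathsf Q^{(e)}\mathsf P^{(d)}M=\Big(T'^{\otimes E}\otimes^L_{D^{\otimes E}}K\otimes^L_{C_{n,F}}(M\boxtimes T^{\otimes F})\Big)^{S_E\times S_F}.$$
Apply Theorem 5.2. The gluings with $|E\cap F|=j$ form one orbit, with stabilizer $S_j\times S_{d-j}\times S_{e-j}$. Taking invariants under these three factors gives, respectively, $\operatorname{Sym}^j((T'\otimes_D^LT)\otimes W)$, $\mathsf P^{(d-j)}$ and $\mathsf Q^{(e-j)}$. ∎

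## 6. Theorems A and C over other fields

The algebras, the module $V$ and the bimodules $\mathbb B_{n,F}$ are defined over $\mathbb Q$. The subspaces $J_d$ and $B_{n,F}$ are stable under $\operatorname{Aut}(\mathbb C)$, by their intrinsic descriptions. So they are defined over $\mathbb Q$, as are the maps $\mu$, $\varphi$ and $\Theta$. Theorem A and Theorem 5.2 therefore descend to $\mathbb Q$.

Put $R=\mathbb Z[1/p_0!]$ with $p_0\ge\max(N_0,b)$. We enlarge $p_0$ finitely many times, using the following fact.

> $(*)$ The $\mathbb Z$-torsion of a finitely generated module over a Noetherian $R$-algebra is killed by one nonzero integer. After enlarging $p_0$, the module is therefore $R$-flat, and it is zero if it vanishes over $\mathbb Q$.

The algebras $A_{m,R}$ are Noetherian and $R$-flat. We may assume they are Morita equivalent to the full Cherednik algebras. Put $J_{d,R}=J_d\cap A_{m,R}$. The quotient $A_{m,R}/J_{d,R}$ is flat, so $\Bbbk\otimes_RJ_{d,R}$ is an ideal of $A_{m,\Bbbk}$. This is the ideal $J_d$ of §1.2.

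Choose $R$-forms of the finitely many $B_{n,d}$ with $n+db\le N_0$. After enlarging $p_0$, they are finitely generated on each side and are projective generators on the right. The $S_d$-actions and the isomorphisms (2) are then also defined over $R$. Each of these conditions involves only finitely many identities. Any two such forms agree after inverting finitely many primes, so for large $p$ our reductions agree with those of [BL].

By $(*)$ we may assume that $\mathcal E_R/\varphi(A_{N,R})$ is flat, that $\ker\varphi=J_{d,R}$, and that $\varphi(J_{d+1,R})=\mathcal I_R$. These statements survive base change. This proves Theorem A over $\Bbbk$.

The algebra $A_{N,\mathbb Q}$ has finite global dimension. So we may assume that each $B_{n,d,R}$ has a finite resolution by finitely generated projective left $A_{N,R}$-modules. The averaged map $\Theta$ is defined over $R$. Its cone has finitely many nonzero homology modules, each finitely generated and zero over $\mathbb Q$. By $(*)$ we may assume the cone is zero. Derived base change gives Theorem 5.2 over $\Bbbk$, and Theorem C follows as before. ∎

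## 7. Simple modules

We use the following standard lemma.

**Lemma 7.1.** Let $\mathcal A\subset\mathcal E$ be rings with a common two-sided ideal $\mathcal I$. Restriction is a bijection from the isomorphism classes of simple $\mathcal E$-modules not killed by $\mathcal I$ to those of simple $\mathcal A$-modules not killed by $\mathcal I$.

*Proof.* Let $M$ be such a module over either ring. The elements killed by $\mathcal I$ form a proper submodule, which is therefore zero. So $\mathcal Iu=M$ for every $u\ne0$.

This shows that restriction preserves simplicity. Since $M=\mathcal IM$, it also shows that an $\mathcal A$-linear map between two such $\mathcal E$-modules is $\mathcal E$-linear.

Conversely, let $M$ be such an $\mathcal A$-module. For $h\in\mathcal E$, $i_k\in\mathcal I$ and $u_k\in M$, put $h\cdot\sum i_ku_k=\sum(hi_k)u_k$. If $\sum i_ku_k=0$, then for every $i\in\mathcal I$,
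$$i\sum(hi_k)u_k=(ih)\sum i_ku_k=0.$$
So the action is well defined, and it extends the action of $\mathcal A$. ∎

**Proof of Theorem B.** (1) By Theorem A(1), $\mathfrak H_d$ is an equivalence from $A_n\otimes\mathcal D_d\otimes\Lambda$-modules to $\mathcal E\otimes\Lambda$-modules. It satisfies $\mathcal I\,\mathfrak H_d(L)=\mathfrak H_d(J_1L)$. So simple modules of depth $0$ correspond to simple $\mathcal E\otimes\Lambda$-modules not killed by $\mathcal I$.

By Theorem A(2), the rings $(A_N/J_d)\otimes\Lambda\subset\mathcal E\otimes\Lambda$ have the common ideal $(J_{d+1}/J_d)\otimes\Lambda=\mathcal I\otimes\Lambda$. Lemma 7.1 gives the bijection.

(2) Let $L$ have depth $d'$, and put $n'=n-d'b$. Part 1, with $\Lambda=\mathcal D_d$, gives $L=\mathfrak H_{d'}(L_0)$ for a simple $A_{n'}\otimes\mathcal D_{d'}\otimes\mathcal D_d$-module $L_0$ of depth $0$. By Theorem A(1),
$$\mathfrak H_d(L)\cong\mathfrak H_{d'+d}\big(\operatorname{Ind}_{S_{d'}\times S_d}^{S_{d'+d}}L_0\big).$$

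By Clifford's theorem, $L_0$ is semisimple of finite length over $C_{n',d'+d}$. The same is then true of $\operatorname{Ind}L_0$. Since $(d'+d)!$ is invertible, averaging shows that $\operatorname{Ind}L_0$ is semisimple over $A_{n'}\otimes\mathcal D_{d'+d}$.

Finally, $J_1L_0=L_0$ implies $J_1\operatorname{Ind}L_0=\operatorname{Ind}L_0$. So every simple summand has depth $0$, and part 1 shows that its image is simple. ∎

**Proof of the Corollary.** In characteristic $p$, the algebras $A_n$ and $\mathcal D_d$ are finite over finitely generated central subalgebras (for $A_n$ see [BL, §7.1]). So their simple modules are finite-dimensional, and the simple $A_n\otimes\mathcal D_d$-modules are outer tensor products of simple modules. By Clifford theory, the $T_{\boldsymbol\tau}$ are the simple $\mathcal D_d$-modules, without repetition. Their induction products are given by the Littlewood–Richardson rule at each point $c$. Theorem B now gives everything except the last sentence.

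For that sentence we use Wilcox's theorem over $\mathbb C$ ([Wi, Theorem 1.8]; see [BL, Proposition 2.11]). For restricted $\eta$ and $|\tau|=d$, it says that $L(\eta+b\tau)$ is the unique simple object of category $\mathcal O$ with the following two properties:

* its support is $Z_d$;
* the multiplicity local system of $V^{\otimes d}$ on the open stratum of $Z_d$ is $\mathsf{KZ}(L(\eta))\otimes\tau$.

In particular $L_{\mathbb C}(\eta)$ has full support, and hence depth $0$. Put $O_\tau=\mathbb C[z_1,\dots,z_d]\otimes\tau$. The module $\mathfrak H_d(L_{\mathbb C}(\eta)\boxtimes O_\tau)$ is simple by Theorem B, and it lies in category $\mathcal O$ by [BL, Lemma 6.2]. The equivariant identity $B_{n,d}[q^{-1}]=V^{\otimes d}\otimes C_{n,d}[q^{-1}]$ shows that it has the support and local system above. Therefore
$$\mathfrak H_d(L_{\mathbb C}(\eta)\boxtimes O_\tau)\cong L_{\mathbb C}(\eta+b\tau). \tag{6}$$
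Both sides are simple and Hom commutes with field extension, so (6) also holds over $\mathbb Q$.

Let $L_R(\eta)$ be the image of $\Delta_R(\eta)$ in $L_{\mathbb Q}(\eta)$, and similarly for $\eta+b\tau$. By $(*)$ we may assume that (6) holds for these $R$-forms and that $J_1L_R(\eta)=L_R(\eta)$.

The module $L_\Bbbk(\eta)$ is a quotient of $\Bbbk\otimes_RL_R(\eta)$, so it has depth $0$. Thus $L'=\mathfrak H^\tau L_\Bbbk(\eta)$ is simple. Since $T_0=\Bbbk[z]/(z^p)$, the $R$-form of (6) shows that $L'$ is a quotient of $\Delta_\Bbbk(\eta+b\tau)$.

The bimodule $B_{n,d}$ is differential, over $R$ and hence over $\Bbbk$. So the maximal ideal of $0\in X_N$ acts nilpotently on $L'$. The surjection $\Delta_\Bbbk(\eta+b\tau)\to L'$ therefore kills all components of large degree, and factors through a finite-dimensional graded quotient. The radical of that quotient is graded, and its only simple graded quotient is $L_\Bbbk(\eta+b\tau)$. Hence $L'\cong L_\Bbbk(\eta+b\tau)$. ∎

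## References

[BC] Yu. Berest, O. Chalykh, *Deformed Calogero–Moser operators and ideals of rational Cherednik algebras*, arXiv:2002.08691.

[BE] R. Bezrukavnikov, P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, arXiv:0803.3639.

[BEG] Yu. Berest, P. Etingof, V. Ginzburg, *Finite-dimensional representations of rational Cherednik algebras*, Int. Math. Res. Not. (2003), no. 19.

[BL] R. Bezrukavnikov, I. Losev, *Categorical Heisenberg action I: rational Cherednik algebras*, arXiv:2408.02485.

[BLM] R. Bezrukavnikov, I. Losev, X. Ma, *On the elliptic Hall category*, arXiv:2610.33992.

[CEE] D. Calaque, B. Enriquez, P. Etingof, *Universal KZB equations: the elliptic case*, Progr. Math. 269 (2009).

[CL] S. Cautis, A. Licata, *Heisenberg categorification and Hilbert schemes*, arXiv:1009.5147.

[EGL] P. Etingof, E. Gorsky, I. Losev, *Representations of rational Cherednik algebras with minimal support and torus knots*, arXiv:1304.3412.

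[Gu] S. Gunningham, *Generalized Springer theory for D-modules on a reductive Lie algebra*, arXiv:1510.02452.

[HY] J. Hong, O. Yacobi, *Polynomial functors and categorifications of Fock space II*, arXiv:1111.5335.

[Kr] A. Krug, *P-functor versions of the Nakajima operators*, arXiv:1405.1006.

[Lo] I. Losev, *Completions of symplectic reflection algebras*, arXiv:1001.0239.

[Si] J. Simental, *Harish-Chandra bimodules for type A rational Cherednik algebras*, arXiv:1907.05996.

[SV] P. Shan, E. Vasserot, *Heisenberg algebras and rational double affine Hecke algebras*, arXiv:1011.6488.

[Wi] S. Wilcox, *Supports of representations of the rational Cherednik algebra of type A*, arXiv:1012.2585.
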